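# Two-sided Lipschitz stability and a sharp condition on the initial state in a hyperbolic coefficient inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover $p(x)$ in $u''-\operatorname{div}(p(x)a(x,t)\nabla u)-b\cdot\nabla u-cu=F$ from one measurement. Yu, Liu and Yamamoto stated a Hölder estimate in $H^1$, assuming that $X=a(\cdot,0)\nabla u(\cdot,0)$ is transversal to the level sets of a Carleman weight. We prove global Lipschitz estimates in $H^1$ and in $L^2$, which are two-sided under a Dirichlet condition. We also replace transversality by quasi-convexity of the weight along the integral curves of $X$. Counterexamples show that this condition is necessary for the local theorem, and that $X\neq0$ does not give uniqueness even from complete boundary data.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded $C^3$ domain, $I=(-T,T)$, $Q=\Omega\times I$ and $\Sigma=\partial\Omega\times I$. Primes denote time derivatives. Let $u_p$ solve
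$$u''-\operatorname{div}(p(x)a(x,t)\nabla u)-b(x,t)\cdot\nabla u-c(x,t)u=F,\qquad u(0)=u_0,\quad u'(0)=u_1,\tag{1}$$
and let $u_q$ solve the same problem with $q$ in place of $p$. Put
$$f=p-q,\qquad v=u_p-u_q,\qquad X=a(\cdot,0)\nabla u_0,\qquad \mathcal Lf=\operatorname{div}(fX),$$
$$A=\operatorname{div}(pa\nabla\,\cdot),\quad B=b\cdot\nabla+c,\quad \Lambda=A+B,\quad P=\partial_t^2-A,\quad H=\partial_t^2-\Lambda .$$
Then
$$Hv=\operatorname{div}(fa\nabla u_q),\qquad v(0)=v'(0)=0,\qquad v''(0)=\mathcal Lf.\tag{2}$$

Fix $d\in C^2(\overline\Omega)$, constants $\beta,\lambda>0$, and a level $\delta_0$ with $\beta T^2>\max d-\delta_0$. Set
$$\psi=d(x)-\beta t^2,\quad \varphi=e^{\lambda\psi},\quad \varphi_0=e^{\lambda d},\quad \Omega(\delta)=\Omega\cap\{d>\delta\},\quad \Gamma_0=\partial\Omega\cap\{d>\delta_0\}.$$
Normal derivatives are measured on a relatively open set $\Gamma\subset\Gamma_0$. The *global case* is $\delta_0<\min d$.

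### 1.1 Previous results

The results below use the Carleman method of Bukhgeim and Klibanov [3].

For time-independent coefficients, Imanuvilov and Yamamoto [6] proved Hölder stability in $L^2$ when $a$ is the identity. Lipschitz estimates are due to Klibanov and Yamamoto [8] and to Bellassoued and Yamamoto [2].

For time-dependent principal parts, Jiang, Liu and Yamamoto [7] treated an inverse source problem. See Takase [11] for Lipschitz stability in related problems. Beilina, Cristofol and Li [1] gave a Hölder estimate for a conductivity $c_0(x,t)+c(x)$ in a cylinder. Diao and Durdiev [4] recently obtained a Hölder estimate in $L^2$ for a divergence-form memory coefficient.

For (1) itself, the best result I know is that of Yu, Liu and Yamamoto [12, Theorem 2.3]. They assume Cauchy data on all of $\Gamma_0$ (or interior data next to it), a Carleman estimate, and
$$|X\cdot\nabla d|\ge\text{const}>0\quad\text{in }\Omega.\tag{T}$$
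Their conclusion is a conditional Hölder estimate for $\|f\|_{H^1(\Omega(\delta))}$, which remains Hölder in the global case. They point out that they could not obtain an $L^2$ version. To my knowledge, all the coefficient results [1, 2, 4, 6, 8, 12] impose a strict monotonicity condition of type (T).

We do not use the theorem of [12]. In Step 5 of its arXiv proof, $s^2\int_I\exp\{Cs(e^{-\lambda\beta t^2}-1)\}\,dt$ is said to tend to $0$, whereas it grows like $s^{3/2}$. Remark 7 below supplies a proof.

### 1.2 Hypotheses

Let $\mathcal H^k=\{w:\ w,w',\dots,w^{(k)}\in H^2(Q)\}$. For $s\ge1$ put
$$\|w\|_0=\|e^{s\varphi}w\|_{L^2(Q)},\qquad \|w\|_1=\|\nabla_{x,t}w\|_0+s\|w\|_0 .$$

**(R)** The matrix $a$ is symmetric and uniformly positive definite, and $p,q\in W^{2,\infty}(\Omega)$ are positive on $\overline\Omega$. The functions $u_p,u_q\in\mathcal H^2$ satisfy (1) in $\Omega(\delta_0)\times I$. Moreover
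$$a,\ a\nabla u_q\in W^{3,\infty}(I;W^{1,\infty}(\Omega)),\qquad b,c\in W^{3,\infty}(I;L^\infty(\Omega)),\qquad X\in W^{2,\infty}(\Omega).$$

**(C)** For all large $s$ and all $w\in H^2(Q)$ with $w|_\Sigma=0$ and $\operatorname{supp}w\subset\{\psi>\delta_0\}$,
$$s^{1/2}\|w\|_1\le C\|Pw\|_0+Ce^{Cs}\|\partial_\nu w\|_{L^2(\Gamma\times I)} .$$

**(E1)** $\nabla u_0\ne0$ on $\overline\Omega\cap\{d>\delta_0\}$.

**(E2)** For every integral curve $\gamma:[\sigma_1,\sigma_2]\to\Omega(\delta_0)$ of $X$, the maximum of $d\circ\gamma$ is attained at an endpoint.

We write (E) for (E1) together with (E2). Condition (T) implies (E), but (E) allows tangencies of any order.

Estimate (C) is the standard Carleman estimate. The Appendix derives it from pseudoconvexity, with $\Gamma$ required to cover only the part of $\Gamma_0$ where $a\nabla d\cdot\nu>0$. Hypothesis (R) asks for one more time derivative than [12] uses. Under (T) this extra derivative is unnecessary (Remark 7).

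Constants may depend on the geometric data, on $u_0$, on the constants in (C), on ellipticity, on $\|p\|_{W^{1,\infty}}$, and on the norms displayed in (R). They do not otherwise depend on $p$, $q$ or $F$.

### 1.3 Results

Define
$$N_k(f;U)=\|f\|_{H^k(U)}+\|\mathcal Lf\|_{H^k(U)},$$
$$D=\|v''\|_{H^{3/2}(\Gamma_0\times I)}+\|\partial_\nu v\|_{H^2(I;L^2(\Gamma))},\qquad M=\|f\|_{H^1(\Omega)}+\sum_{j\le2}\|v^{(j)}\|_{H^1(Q)} .$$
Here $H^{3/2}(\Gamma_0\times I)$ carries the restriction norm from $\Sigma$. By interpolation and the trace theorem, $D$ is weaker than both the boundary and the interior data norm of [12]. The quantity $M$ is controlled by the a priori bound assumed there.

**Theorem 1.** Assume (R), (C), (E), and $f=\partial_\nu f=0$ on $\Gamma_0$.

(a) For every $\delta>\delta_0$ there are $C$ and $\theta\in(0,1)$ such that
$$N_1(f;\Omega(\delta))\le C(D+M^{1-\theta}D^\theta).$$

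(b) In the global case, $N_1(f;\Omega)\le CD$. In particular $\|p-q\|_{H^1(\Omega)}\le CD$.

**Theorem 2.** Assume (R), (C), (E) in the global case, with $v=0$ on $\Sigma$ and $f=0$ on $\partial\Omega$. Fix $\rho_0>0$ and let $\omega=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<\rho_0\}$. Then the following two-sided estimates hold.

(a) If $\partial_\nu f=0$ on $\partial\Omega$, then $N_1(f;\Omega)\asymp\|\partial_\nu v\|_{H^2(I;L^2(\Gamma))}$.

(b) $N_0(f;\Omega)\asymp\|v\|_{H^1(I;H^1(\omega))}+\|v''(0)\|_{L^2(\omega)}$.

(c) If $f=0$ in $\omega$, then $N_0(f;\Omega)\asymp\|\partial_\nu v\|_{H^1(I;L^2(\Gamma))}$.

Thus these data determine no stronger norm of $p-q$ with Lipschitz stability. Parts (b) and (c) are the $L^2$ estimates missing in [12].

**Theorem 3.** Let $b=c=0$ and $u_1=0$.

(a) *Necessity of (E2).* Let $a=a(x)$, $p$ and $u_0$ be smooth, and let $F=-\operatorname{div}(pa\nabla u_0)$. Suppose (E2) fails. Then there are $\delta>\delta_0$ and $q>0$, with $p-q\in C_c^\infty(\Omega)$ and $p\not\equiv q$ in $\Omega(\delta)$, such that $u=u_0$ solves (1) in $\Omega(\delta)\times I$ for both $p$ and $q$.

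(b) *Nonuniqueness from complete data.* Let $n=2$, $a=\mathrm{Id}$ and $p=1$, with $\Omega$ and $T$ arbitrary. There are $u_0\in C^\infty(\mathbb R^2)$ without critical points and a nonzero $\rho\in C_c^\infty(\Omega)$ with the following property. For $q=1-\varepsilon\rho$, $0<\varepsilon<1$, and a suitable smooth $F$, problem (1) has smooth solutions $u_p,u_q$ in $Q$ that coincide near $\Sigma$.

(c) *No local Lipschitz estimate.* Theorem 1(a) is false in general with $\theta=1$, even under (T).

All hypotheses of Theorem 1 persist when $\delta_0$ is raised. Hence, in the setting of Theorem 3(a) and under (C) and (E1), condition (E2) is *equivalent* to local stability at every level.

Condition (E) gives new results even for constant coefficients. Let $\Omega=\{1<|x|<2\}\subset\mathbb R^2$, $p=1$, $a=\mathrm{Id}$ and $u_0=x_1$, and let $\Gamma$ be the outer circle. Then (C) and (E) hold with $d=|x|^2$ and $\beta<1$. In contrast, any weight with $\partial_\nu d\le0$ on the inner circle has $\partial_1d(1,0)\ge0\ge\partial_1d(-1,0)$, so it violates (T).

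**Method.** The main step uses no nondegeneracy of $u_0$. It bounds a weighted norm of $\mathcal Lf$ by $Cs^{-1/4}$ times the same norm of $f$, up to data and cutoff errors. Since $a$ depends on $t$, each time differentiation of (2) costs a factor $s^{1/2}$. We recover these losses by expanding the source at $t=0$ and bounding its first two Taylor coefficients by traces of the solution. Smoothing in time at scale $1/s$ avoids any loss of derivatives in the data. A different parameter-dependent regularization is used in [4].

## 2. Weighted estimates

Throughout, $s$ is large and constants are independent of $s$. For functions of $x$, and of $(x,t)$ respectively, put
$$|g|_0=\|e^{s\varphi_0}g\|_{L^2(\Omega)},\qquad |g|_1=|\nabla g|_0+s|g|_0,\qquad \|w\|_2=\sum_{|\alpha|\le2}\|\partial_x^\alpha w\|_0 .$$
Since $\varphi_0-\varphi\asymp t^2$,
$$|w(t)|_0\le|t|^j\ \text{ for all }t\quad\Longrightarrow\quad\|w\|_0\le Cs^{-1/4-j/2}.\tag{3}$$

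Fix $\delta_0<\delta_1<\delta$, with $\delta<\min d$ when proving global estimates, and put $\eta=e^{\lambda\delta_1}$. Choose $\chi\in C^\infty(\overline Q)$ supported in $\{\psi>\delta_0\}$ and equal to $1$ near $\{\psi\ge\delta_1\}$. It vanishes near $t=\pm T$. Let $h=1/(Ks)$, where $K\ge1+2\max|\varphi'|$ is a large fixed constant.

For $w\in H^2(Q)$ with $w|_\Sigma=0$, define
$$\mathcal X(w)=s^{1/2}\|w\|_1+\|Pw\|_0,\qquad \mathcal R(w)=e^{Cs}\|\partial_\nu w\|_{L^2(\Gamma\times I)}+s^{3/2}e^{s\eta}\|w\|_{H^1(Q)} .$$
Then
$$\mathcal X(w)\le C\|Hw\|_0+C\mathcal R(w),\tag{4}$$
$$\|w\|_2\le C(\|Aw\|_0+s\|w\|_1),\tag{5}$$
$$|w(t)|_1+|w'(t)|_0\le C\mathcal X(w)\qquad(|t|\le h).\tag{6}$$

For (4), apply (C) to $\chi w$, use $\varphi\le\eta$ on $\operatorname{supp}(1-\chi)$, and absorb $\|Bw\|_0\le C\|w\|_1$. For (5), apply $H^2$ regularity for the Dirichlet problem to $e^{s\varphi}w(t)$.

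For (6), let
$$E(t)=\int_\Omega e^{2s\varphi}\big(|w'|^2+pa\nabla w\cdot\nabla w+s^2w^2\big)dx.$$
Integration by parts gives $|E'|\le CsE+\int_\Omega e^{2s\varphi}|Pw|^2dx$. Hence $\sup E\le C\int_I(E+|E'|)\,dt\le C\mathcal X(w)^2$. Finally, $e^{s\varphi}\asymp e^{s\varphi_0}$ for $|t|\le h$.

On functions vanishing near $t=-T$, the operator $1+h\partial_t$ has the inverse
$$Jw(t)=h^{-1}\int_{-T}^te^{-(t-\tau)/h}w(\tau)\,d\tau .$$
It commutes with derivatives, and $h\partial_tJ=1-J$. After conjugation by $e^{s\varphi}$ its kernel is at most $h^{-1}e^{-(t-\tau)/(2h)}$. So $J$ and $h\partial_tJ$ are bounded uniformly in $s$, both in $\|\cdot\|_0$ and without the weight.

For $m=1,2$ and $\Phi$ vanishing near $t=-T$, put
$$\mathcal F_m(\Phi)=\sum_{k=0}^3s^{1-k/2}\|\partial_t^kJ^m\Phi\|_0 .$$
Letting up to $m$ derivatives fall on $J^m$ gives
$$\mathcal F_m(\Phi)\le Cs^{3/2}\sum_{j\le3-m}\|\Phi^{(j)}\|_0 .\tag{7}$$
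If $\Phi\in W^{3,\infty}(I;L^2(\Omega))$, Taylor's formula and (3) give instead
$$\mathcal F_m(\Phi)\le C\Big(s^{3/4}|\Phi(0)|_0+s^{1/4}|\Phi'(0)|_0+s^{-1/4}\sup_t\big(|\Phi''(t)|_0+|\Phi'''(t)|_0\big)\Big).\tag{8}$$

**Lemma 4.** Let $m\in\{1,2\}$, and let $z\in\mathcal H^{3-m}$ vanish on $\Sigma$ and near $t=-T$. Then $\zeta=J^mz$ belongs to $\mathcal H^3$, and
$$\mathcal N:=\sum_{k=0}^3s^{1-k/2}\mathcal X(\zeta^{(k)})\le C\mathcal F_m(Hz)+Cs^3\sum_{j\le3-m}\mathcal R(z^{(j)}).\tag{9}$$
Moreover, for $|t|\le h$,
$$|\zeta''(t)|_1\le C\mathcal N,\qquad |\zeta'''(t)|_1+|\zeta^{(4)}(t)|_0\le Cs^{1/2}\mathcal N.\tag{10}$$

*Proof.* From $\partial_tJ=h^{-1}(1-J)$ we get $\zeta\in\mathcal H^3$ and, for $k\le3$,
$$\mathcal R(\zeta^{(k)})\le Cs^2\sum_{j\le3-m}\mathcal R(z^{(j)}).$$
Estimate (10) follows from (6).

The product rule gives $J\Lambda(1+h\partial_t)=\Lambda-hJ\Lambda'$. Applying this $m$ times,
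$$H\zeta=J^mHz+\sum_{j=1}^m\binom mj(-hJ)^j\big(\Lambda^{(j)}\zeta\big).$$
Also
$$H\zeta^{(k)}=\partial_t^kH\zeta+\sum_{i<k}\binom ki\Lambda^{(k-i)}\zeta^{(i)}.$$
In $\partial_t^k(hJ)^j(\Lambda^{(j)}\zeta)$, let $\min(j,k)$ derivatives fall on the factors $hJ$. Then at most three derivatives of $\Lambda$ occur, and for $k\le3$,
$$\|H\zeta^{(k)}\|_0\le\|\partial_t^kJ^mHz\|_0+C\sum_{i<k}\|\zeta^{(i)}\|_2+Ch\|\zeta\|_2 .$$
Since $A\zeta^{(i)}=\zeta^{(i+2)}-P\zeta^{(i)}$, estimate (5) gives, for $i\le2$,
$$\|\zeta^{(i)}\|_2\le Cs^{1/2}\mathcal X(\zeta^{(i)})+Cs^{-1/2}\mathcal X(\zeta^{(i+1)}).$$
Put $x_k=s^{1-k/2}\mathcal X(\zeta^{(k)})$. By (4) and the last two displays,
$$x_k\le C\mathcal F_m(Hz)+C\sum_{i<k}x_i+Cs^{-1/2}\mathcal N+Cs\,\mathcal R(\zeta^{(k)}).$$
Apply this successively for $k=0,1,2,3$, sum, and absorb $Cs^{-1/2}\mathcal N$. ∎

## 3. The transport estimate

Condition (E) enters only through the next lemma.

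**Lemma 5.** Assume (E). Let $\delta'>\delta_0$ and $k\in\{0,1\}$. Let $g\in W^{k+1,\infty}(\Omega)$ be supported in $\mathcal K=\overline\Omega\cap\{d\ge\delta'\}$, with $\partial^\alpha g=0$ on $\partial\Omega$ for $|\alpha|\le k$. Then, uniformly in $s$,
$$\sum_{|\alpha|\le k}|\partial^\alpha g|_0\le C\sum_{|\alpha|\le k}|\partial^\alpha\mathcal Lg|_0 .$$

*Proof.* Extend $X$ to a compactly supported $C^1$ field on $\mathbb R^n$, with flow $\phi_\sigma$. By (E1), $X\cdot\nabla u_0$ has a positive lower bound on $\mathcal K$. So there is $\tau_0$ such that no orbit stays in $\mathcal K$ longer than $\tau_0$.

Let $x\in\mathcal K\cap\Omega$, and consider the two maximal half-orbits in $\Omega$ starting at $x$. If $d$ dropped below $d(x)$ on both, a segment through $x$ would violate (E2). So $d\ge d(x)$ on one of them. That half-orbit stays in $\mathcal K$, and therefore reaches $\partial\Omega$ within time $\tau_0$.

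Put $G=(\partial^\alpha g)_{|\alpha|\le k}$ and $R=\sum_{|\alpha|\le k}|\partial^\alpha\mathcal Lg|$, with $R=0$ outside $\Omega$. Since $X\in W^{2,\infty}$, we have $|X\cdot\nabla G|\le C|G|+R$ almost everywhere. Apply Gronwall's inequality along the chosen half-orbit, starting from its endpoint, where $G=0$. As $\varphi_0\ge\varphi_0(x)$ along it, for almost every $x$,
$$e^{s\varphi_0(x)}|G(x)|\le C\int_{-\tau_0}^{\tau_0}(e^{s\varphi_0}R)(\phi_\sigma x)\,d\sigma .\tag{11}$$
Take $L^2$ norms, using Minkowski's inequality and the bounded Jacobians of $\phi_{\pm\sigma}$. ∎

**Remark 6 (a critical point).** Lemma 5, and hence Theorems 1 and 2, also hold without (E) when $a(\cdot,0)=\mathrm{Id}$, $u_0=1-|x|^2$ and $\nabla^2d\ge0$. This covers an initial state that vanishes on the boundary of the unit ball.

It suffices to treat the operators $x\cdot\nabla+\alpha$ with $\alpha\in\{n,n+1\}$ on $g\in H_0^1(\Omega)$. Put $z=e^{s\varphi_0}g$ and $\mu=\alpha-\frac n2-s\,x\cdot\nabla\varphi_0$. Convexity gives $-x\cdot\nabla\mu\ge s\,x\cdot\nabla\varphi_0=\alpha-\frac n2-\mu$. Expanding the square and integrating the cross term by parts,
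$$|(x\cdot\nabla+\alpha)g|_0^2=\big\|(x\cdot\nabla+\tfrac n2)z+\mu z\big\|_{L^2}^2\ge\int_\Omega(\mu^2-x\cdot\nabla\mu)z^2\,dx\ge\tfrac14|g|_0^2 .$$

## 4. Proof of Theorem 1 and Theorem 2(a)

Write $\mathcal E$ for any quantity of the form $C(e^{Cs}D+s^Ce^{s\eta}M)$. Put $\Theta=|f|_0+|\nabla f|_0$ and $\chi_0=\chi(\cdot,0)$.

**Step 1: localization.** Choose $W\in H^2(Q)$ with $W=v''$ on $\Gamma_0\times I$ and $\|W\|_{H^2(Q)}\le CD$. Then $\tilde v(t)=\int_0^t(t-\tau)W(\tau)\,d\tau$ lies in $\mathcal H^2$ and equals $v$ on $\Gamma_0\times I$.

The function $z=\chi(v-\tilde v)$ vanishes on $\Sigma$ and satisfies
$$Hz=S+r,\qquad S=\chi\operatorname{div}(fa\nabla u_q),\qquad r=[H,\chi]v-H(\chi\tilde v).$$
By (R), $|S^{(j)}(t)|_0\le C\Theta$ for $j\le3$. The first term of $r$ is supported in $\{\varphi\le\eta\}$ and is $O(M)$ in $H^2(I;L^2)$. The second is $O(D)$ in the same space. Hence
$$\sum_{j\le2}\big(\|r^{(j)}\|_0+\mathcal R(z^{(j)})\big)+|r(0)|_0+|r'(0)|_0\le\mathcal E .$$

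**Step 2: the key estimate.** Lemma 4 with $m=1$, together with (7) for $r$ and (8) for $S$, gives
$$\mathcal N\le C\big(s^{3/4}|S(0)|_0+s^{1/4}|S'(0)|_0+s^{-1/4}\Theta\big)+\mathcal E.\tag{12}$$
Because $z(0)=z'(0)=0$, the equation and its time derivative give
$$z''(0)=S(0)+r(0),\qquad z'''(0)=S'(0)+r'(0).$$
On the other hand $z=\zeta+h\zeta'$, so (10) yields
$$|z''(0)|_1\le C\mathcal N,\qquad |z'''(0)|_0\le Cs^{-1/2}\mathcal N .$$
Thus $|S(0)|_0\le Cs^{-1}\mathcal N+\mathcal E$ and $|S'(0)|_0\le Cs^{-1/2}\mathcal N+\mathcal E$. The first two terms in (12) are therefore at most $Cs^{-1/4}\mathcal N+\mathcal E$. Absorbing them gives $\mathcal N\le Cs^{-1/4}\Theta+\mathcal E$.

Since $z''(0)=\chi_0(\mathcal Lf-W(0))$ and $\|W(0)\|_{H^1}\le CD$, we obtain
$$|\chi_0\mathcal Lf|_1\le Cs^{-1/4}\Theta+\mathcal E.\tag{13}$$

**Step 3: the local estimate.** Apply Lemma 5 with $k=1$ to $g=\chi_0f$. We have $\mathcal Lg=\chi_0\mathcal Lf+fX\cdot\nabla\chi_0$, and $\varphi_0\le\eta$ on $\operatorname{supp}(1-\chi_0)$. Hence $\Theta\le C|\chi_0\mathcal Lf|_1+\mathcal E$. With (13), this gives $\Theta+|\chi_0\mathcal Lf|_1\le\mathcal E$.

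On $\Omega(\delta)$ we have $\chi_0=1$ and $\varphi_0\ge e^{\lambda\delta}>\eta$. So there are $c_1,s_1>0$ such that
$$N_1(f;\Omega(\delta))\le C\big(e^{Cs}D+e^{-c_1s}M\big)\qquad(s\ge s_1).\tag{14}$$
Take $s=\max\{s_1,(C+c_1)^{-1}\log(M/D)\}$, or let $s\to\infty$ if $D=0$. This proves Theorem 1(a).

**Step 4: the global estimate.** Now $w=v-\tilde v$ vanishes on $\Sigma$. The function $\Phi=Hw$ satisfies
$$\|\Phi\|_{H^2(I;L^2)}\le C(\|f\|_{H^1}+\|W\|_{H^2(Q)}).$$
Let $e(t)=\sum_{j\le2}\|\nabla_{x,t}w^{(j)}(t)\|_{L^2}$. Elliptic regularity, applied to the equation and then to its first time derivative, gives
$$\|w(t)\|_{H^2}+\|w'(t)\|_{H^2}\le C\big(e(t)+\|\Phi(t)\|_{L^2}+\|\Phi'(t)\|_{L^2}\big).$$
Consequently
$$\sum_{j\le2}\|Pw^{(j)}(t)\|_{L^2}\le Ce(t)+C\sum_{j\le2}\|\Phi^{(j)}(t)\|_{L^2}.$$
The initial values are $w(0)=w'(0)=0$, $w''(0)=\mathcal Lf-W(0)$ and $w'''(0)=\Phi'(0)$. The energy identity and Gronwall's inequality give
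$$\sup_te(t)+\sum_{j\le2}\|Pw^{(j)}\|_{L^2(Q)}\le C\big(N_1(f;\Omega)+\|W\|_{H^2(Q)}\big).\tag{15}$$
Hence $M\le C(N_1(f;\Omega)+D)$. Insert this in (14), where $\Omega(\delta)=\Omega$, and fix $s$ large. This proves Theorem 1(b).

**Step 5: the reverse inequality.** For $w\in H^2(Q)$ with $w|_\Sigma=0$, the standard multiplier estimate reads
$$\|\partial_\nu w\|_{L^2(\Sigma)}\le C\Big(\|Pw\|_{L^2(Q)}+\sup_t\|\nabla_{x,t}w(t)\|_{L^2}\Big).\tag{16}$$
It is obtained by multiplying $Pw$ by $\tilde\nu\cdot\nabla w$, where $\tilde\nu$ is a $C^1$ extension of $\nu$, and needs only Lipschitz coefficients (cf. [9]).

If $v|_\Sigma=0$, take $W=0$. Then (15) and (16) give $D\le CN_1(f;\Omega)$, which proves Theorem 2(a). ∎

**Remark 7 (the hypotheses of [12]).** Under (T), two time derivatives suffice in (R). Indeed, the proof of (9) works with $m=0$, $z\in\mathcal H^2$, and all sums stopped at $2$. By (3) and (6), it gives (13) with $s^{3/4}$ in place of $s^{-1/4}$. Under (T), $\varphi_0$ increases at a positive rate along the half-orbits used in Lemma 5. This inserts a factor $e^{-s|\sigma|/C}$ in (11), so that lemma holds with constant $C/s$. Steps 3–5 then go through.

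Also, if $W$ matches both Cauchy data of $v''$ on $\Gamma_0\times I$ and $D$ is replaced by $\|W\|_{H^2(Q)}$, as in the proof in [12], then (C) is applied only to functions with zero Cauchy data. So Theorem 1 holds in the framework of [12] as well, given the bound on $a\nabla u_q$ in $W^{2,\infty}(I;W^{1,\infty})$. Bounds of this kind are used there implicitly.

## 5. Proof of Theorem 2(b) and (c)

Let $D_0$ be the data norm in (b) or (c), and let
$$M_0=\|f\|_{L^2}+\|v\|_{H^1(Q)}+\|v'\|_{H^1(Q)}.$$
In this section $\mathcal E$ denotes any quantity $C(e^{Cs}D_0+s^Ce^{s\eta}M_0)$, and $N_0=N_0(f;\Omega)$.

**Step 1: upper bounds.** We have
$$Pv'=\operatorname{div}G+(Bv)',\qquad G=pa'\nabla v+f(a\nabla u_q)'.$$
Multiply by $v''$ and use
$$\int_0^t\!\!\int_\Omega v''\operatorname{div}G=-\int_\Omega G(t)\cdot\nabla v'(t)+\int_0^t\!\!\int_\Omega G'\cdot\nabla v' .$$
Since $v(t)=\int_0^tv'$ and $v''(0)=\mathcal Lf$, Young's and Gronwall's inequalities give
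$$\sup_t\|\nabla_{x,t}v'(t)\|_{L^2}\le CN_0,\qquad\text{and hence}\qquad M_0\le CN_0.\tag{17}$$
This proves $D_0\le CN_0$ in case (b).

In case (c), take a smooth $\kappa_1(x)$ equal to $1$ near $\overline\Gamma$ and to $0$ on $\Omega\setminus\omega$. Then $H(\kappa_1v)=[H,\kappa_1]v$ is $O(N_0)$ in $H^1(I;L^2)$. By elliptic regularity, $\kappa_1v$ is $O(N_0)$ in $L^2(I;H^2)$. So $P(\kappa_1v)$ and $P(\kappa_1v')$ are $O(N_0)$ in $L^2(Q)$, and (16) gives $D_0\le CN_0$.

**Step 2: localization.** In case (b), take a smooth $\kappa_0(x)$ equal to $0$ near $\overline\Gamma$ and to $1$ near $\overline{\Omega\setminus\omega}$. In case (c), take $\kappa_0=1$. The function $w=\chi\kappa_0v$ satisfies
$$Hw=S+r,\qquad S=\chi\kappa_0\operatorname{div}(fa\nabla u_q),\qquad r=[H,\chi](\kappa_0v)+\chi[H,\kappa_0]v .$$
Here $w(0)=w'(0)=0$ and $w''(0)=S(0)=\kappa_0\mathcal Lf$. Also
$$\|r\|_0+\|r'\|_0+\sup_{|t|\le h}|r(t)|_0\le\mathcal E.$$
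In both cases $S$ vanishes in a fixed neighbourhood of $\overline\Gamma$. Fix a smooth $\kappa(x)$ that vanishes near $\overline\Gamma$ and satisfies $\kappa S=S$.

**Step 3: an elliptic corrector.** Define
$$|g|_{-1}=\inf\big\{|G|_0+s^{-1}|G_0|_0:\ g=\operatorname{div}G+G_0\big\}.$$
Then $|g|_{-1}\le s^{-1}|g|_0\le s^{-2}|g|_1$. For $j\le3$ we have
$$|\Lambda^{(j)}(t)g|_{-1}+|A^{(j)}(t)g|_{-1}\le C|g|_1,\qquad |S^{(j)}(t)|_{-1}\le C|f|_0 .$$

Let $Y(t)\in H^2\cap H_0^1(\Omega)$ solve $(h^{-2}-A(t))Y=S(t)$. Then $Y\in W^{3,\infty}(I;H^2)$, and $Y$ vanishes near $t=-T$. Testing with $e^{2s\varphi_0}Y$ gives
$$K^2s^2|Y|_0^2+C^{-1}|\nabla Y|_0^2\le Cs|Y|_0|\nabla Y|_0+C|S|_{-1}|Y|_1,$$
with $C$ independent of $K$. For $K$ large, $|Y|_1\le C|S|_{-1}$. Differentiating the equation in $t$ and arguing by induction,
$$|Y^{(j)}(t)|_1\le C\sum_{i\le j}|S^{(i)}(t)|_{-1}\le C|f|_0\qquad(j\le3).\tag{18}$$
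Without the weight, the same argument gives $\|Y^{(j)}(t)\|_{H^1}\le C\|f\|_{L^2}$.

Put $y=\kappa Y$ and $z=w-y\in\mathcal H^1$. Since $y$ vanishes near $\overline\Gamma$, we have $\mathcal R(z)+\mathcal R(z')\le\mathcal E$. Moreover
$$Hz=\Phi-y''+r,\qquad \Phi=h^{-2}y+[A,\kappa]Y+By .$$
By (18), $|\Phi^{(j)}(t)|_0\le Cs\sum_{i\le j}|S^{(i)}(t)|_{-1}$ for $j\le3$. By (3), (7) and (18), $\mathcal F_2(y'')\le Cs^{1/4}|f|_0$. Lemma 4 with $m=2$, together with (7) for $r$ and (8) for $\Phi$, now gives
$$\mathcal N\le C\big(s^{3/4}|S(0)|_0+s^{5/4}|S'(0)|_{-1}+s^{3/4}|f|_0\big)+\mathcal E.\tag{19}$$

**Step 4: the two Taylor coefficients.** We have $w=\zeta+2h\zeta'+h^2\zeta''+y$. By (10) and (18),
$$|S(0)|_0=|w''(0)|_0\le Cs^{-1}(\mathcal N+|f|_0).\tag{20}$$

Put $U=s^{1/2}\mathcal N+|f|_0$. For $|t|\le h$, the functions $\zeta'',\zeta''',y'',y'''$ are $O(U)$ in $|\cdot|_1$. Since $w'(0)=0$, the quantities $w'(t)$ and $w'(t)+w'(-t)$ are respectively a first and a second difference of $\zeta'+2h\zeta''+h^2\zeta'''+y'$. Therefore, for $|t|\le h$,
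$$|w'(t)|_1\le ChU,\qquad |w'(t)+w'(-t)|_1\le Ch^2U .$$
Integration gives $|w(t)|_1\le Ch^2U$ and $|w(t)-w(-t)|_1\le Ch^3U$. It follows that
$$|(\Lambda w)(t)-(\Lambda w)(-t)|_{-1}\le Ch^3U.$$
Taylor's formula gives $|S(t)-S(-t)-2tS'(0)|_{-1}\le Ch^3|f|_0$.

Now integrate the odd part of $w''=\Lambda w+S+r$ over $(0,h)$. This yields
$$|w'(h)+w'(-h)-h^2S'(0)|_{-1}\le Ch^4U+\mathcal E .$$
Since $|w'(h)+w'(-h)|_{-1}\le Cs^{-2}h^2U$, we conclude that
$$|S'(0)|_{-1}\le Cs^{-3/2}\mathcal N+Cs^{-2}|f|_0+\mathcal E.\tag{21}$$

**Step 5: conclusion.** Inserting (20) and (21) in (19) gives
$$\mathcal N\le Cs^{-1/4}\mathcal N+Cs^{3/4}|f|_0+\mathcal E.$$
Absorb the first term and use (20) again. In case (b), $(1-\kappa_0)\mathcal Lf=(1-\kappa_0)v''(0)$ is controlled by the data. So in both cases
$$|\mathcal Lf|_0\le Cs^{-1/4}|f|_0+\mathcal E .$$
Lemma 5 with $k=0$ gives $|f|_0\le C|\mathcal Lf|_0$. As in (14), we obtain $N_0\le C(e^{Cs}D_0+e^{-c_1s}M_0)$. Use (17) and fix $s$ large. ∎

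## 6. Proof of Theorem 3

Write $\Box=\partial_t^2-\Delta$.

### (a)

Let $\gamma:[\sigma_1,\sigma_2]\to\Omega(\delta_0)$ violate (E2). Choose $\delta$ above both endpoint values of $d\circ\gamma$ and below its maximum. The curve is nonconstant, so $X\ne0$ on it. It is injective because $u_0$ increases along it.

Take flow-box coordinates $(\sigma,\tau)$ near $\gamma=\{\tau=0\}$, with $X=\partial_\sigma$ and $dx=j\,d\sigma\,d\tau$. Let $\rho_1\in C_c^\infty(\sigma_1,\sigma_2)$ equal $1$ near $\{d\circ\gamma\ge\delta\}$. Let $\rho_2$ be a bump function with $\rho_2(0)=1$ and small support.

For $f=\varepsilon\rho_1(\sigma)\rho_2(\tau)/j$ we get $\mathcal Lf=\varepsilon(\partial_\sigma\rho_1)\rho_2/j$, which vanishes in $\Omega(\delta)$. Take $q=p-f$ with $\varepsilon$ small. ∎

### (b)

We take $\rho$ supported in a thin tube of gradient lines of $u_0$ whose ends lie inside two spirals. The tube then confines the waves emitted at its ends.

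**The arc.** Choose disjoint closed discs $\overline B(c_\pm,3r)\subset\Omega$. There is a regular embedded arc $\gamma:[-2,2]\to\Omega\subset\mathbb C$ with two properties:

- $\gamma(\pm[1,2])\subset B(c_\pm,r)$.
- In polar coordinates $(\varrho,\vartheta)$ about each $c_\pm$, the set $\gamma((-1,1))$ contains a smooth graph $\vartheta=\vartheta_\pm(\varrho)$ over a neighbourhood of $[r,2r]$, with $|\vartheta_\pm(2r)-\vartheta_\pm(r)|>2\pi+T/r$.

These properties are stable under $C^1$ perturbation, so we may take $\gamma$ to be a polynomial.

Consider a path that crosses one of the annuli $r\le\varrho\le2r$ without meeting $\gamma([-1,1])$. Along it, a continuous determination of $\vartheta-\vartheta_\pm(\varrho)$ avoids $2\pi\mathbb Z$. So $\vartheta$ changes by more than $T/r$, and the path is longer than $T$.

**The initial state.** The holomorphic map $\sigma+i\tau\mapsto\gamma(\sigma+i\tau)$ embeds a thin closed ellipse containing $[-2,2]$ in its interior. An orientation-preserving embedding of a closed disc in $\mathbb R^2$ extends to a diffeomorphism of $\mathbb R^2$ [10]. Let $u_0$ be the first component of the inverse of this extension. Then $\nabla u_0\ne0$ everywhere, and $u_0=\sigma$ near the arc.

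In these conformal coordinates put $\rho=\rho_1(\sigma)\rho_2(\tau)$, with $0\le\rho_i\le1$. Here $\rho_1\in C_c^\infty(-2,2)$ equals $1$ near $[-1,1]$, and $\rho_2$ equals $1$ near $0$ and has small support. Then
$$g:=\operatorname{div}(\rho\nabla u_0)=|\partial_\sigma\gamma|^{-2}(\partial_\sigma\rho_1)\rho_2 .$$
This function is supported in $B(c_+,r)\cup B(c_-,r)$. It vanishes on $\mathcal O$, the interior of $\{\rho=1\}$.

**The solutions.** Choose a smoothly bounded closed topological disc $\mathcal K$ with $\gamma([-1,1])\subset\mathcal K\subset\mathcal O$. Solve $\Box V_0=g$ outside $\mathcal K$, with zero Dirichlet and initial data. The solution is smooth because $g=0$ near $\mathcal K$. It propagates with speed at most one for the path metric of $\mathbb R^2\setminus\mathcal K$. Hence, for $|t|\le T$, it is supported in $\overline B(c_+,2r)\cup\overline B(c_-,2r)$.

Choose $\kappa$ vanishing near $\mathcal K$, with $1-\kappa\in C_c^\infty(\mathcal O)$. Then $\Box(\kappa V_0)=g+G$, where $G=[\Box,\kappa]V_0$ has spatial support in a fixed compact subset of $\mathcal O$. Put
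$$W(t)=\int_0^t(t-\tau)G(\tau)\,d\tau,\qquad V=\kappa V_0-W,\qquad u_q=u_0+W .$$
Since $W''=G$ and $\rho=1$ near $\operatorname{supp}W$,
$$\Box V=g+\Delta W=\operatorname{div}(\rho\nabla u_q).$$
Both $V$ and $W$ have zero initial data. Define $F=u_q''-\operatorname{div}(q\nabla u_q)$ and $u_p=u_q+\varepsilon V$. Then $\Box u_p=F$, both solutions have initial data $(u_0,0)$, and they agree near $\Sigma$. ∎

Since $T$ is arbitrary, this example can be arranged to satisfy every hypothesis of Theorems 1(b) and 2 except (E2).

### (c)

Let $\Omega$ be the unit disc, $p=1$, $a=\mathrm{Id}$, $u_0=x_1$, $d=|x+(2,0)|^2$, $\beta<1$ and $\delta_0=5$. Then $\Gamma=\Gamma_0$ is the right half-circle, and (C) and (T) hold.

Take a closed disc $\mathcal B\subset\Omega(6)$, and a disjoint closed annular sector $\mathcal K$ containing $\overline\Gamma$ in its interior. By Runge's theorem there are harmonic polynomials $g_k$ that tend uniformly to $0$ on $\mathcal K$ and to $1$ on $\mathcal B$.

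Let $\kappa\in C_c^\infty(\operatorname{int}\mathcal K)$ equal $1$ near $\overline\Gamma$. Solve $\Box w_k=\partial_1(\kappa g_k)$ in the plane with zero initial data. Interior estimates give $\kappa g_k\to0$ in $C^\infty$, so $w_k\to0$ in $C^\infty(\overline Q)$. Put
$$f=\varepsilon_k(1-\kappa)g_k,\quad q=1-f,\quad F=\partial_1f,\quad u_q=x_1,\quad u_p=x_1+\varepsilon_k\big(\tfrac12t^2\partial_1g_k-w_k\big).$$
These solve (1), and $f=0$ near $\overline\Gamma$. If $\varepsilon_k\to0$ fast enough, then $M$ and all norms in (R) stay bounded. But $D=o(\varepsilon_k)$, while $\|f\|_{L^2(\mathcal B)}\asymp\varepsilon_k$. ∎

## Appendix. A sufficient condition for (C)

The argument is classical (see [5]). Let $g$ be the Lorentzian metric on $Q$ with inverse $\operatorname{diag}(pa,-1)$. Here $\operatorname{grad}$ and $\operatorname{Hess}$ refer to $g$, and $\operatorname{div}$ is the Euclidean divergence in $(x,t)$. Thus $-P=\operatorname{div}\operatorname{grad}$.

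**Proposition 8.** Suppose that $pa\in C^1(\overline Q)$, that $\nabla d\neq0$ on $\overline\Omega$, and that $a\nabla d\cdot\nu\le0$ on $(\Gamma_0\setminus\Gamma)\times I$. Suppose also that on $\overline Q\cap\{\psi\ge\delta_0\}$,
$$\operatorname{Hess}\psi(\xi,\xi)>0\quad\text{whenever }\xi\neq0\text{ and }g(\xi,\xi)=\xi\psi=0 .$$
Then (C) holds for all large $\lambda$.

For example, the Hessian condition holds for $pa=\mathrm{Id}$, $d=|x-x_0|^2$ with $x_0\notin\overline\Omega$, and $\beta<1$.

*Proof.* Finsler's lemma states that if a quadratic form is positive on the nonzero zeros of a second form, then adding some multiple of the second makes it positive definite. Apply it on $\{\xi:\xi\psi=0\}$ and then on the whole tangent space, and use a partition of unity. This gives a smooth function $\alpha_0$ such that
$$\operatorname{Hess}\psi(\xi,\xi)+\alpha_0g(\xi,\xi)+\lambda(\xi\psi)^2$$
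is positive definite on $\{\psi\ge\delta_0\}$ for large $\lambda$.

Put $V=\operatorname{grad}\varphi$, $\ell=g(V,V)$ and $\ell_0=g(\operatorname{grad}\psi,\operatorname{grad}\psi)$. With $\alpha=\lambda\varphi\alpha_0$, the form $\operatorname{Hess}\varphi+\alpha g$ is positive definite. Moreover
$$\operatorname{Hess}\varphi(V,V)-\alpha\ell=(\lambda\varphi)^3\big(\operatorname{Hess}\psi(\operatorname{grad}\psi,\operatorname{grad}\psi)+\lambda\ell_0^2-\alpha_0\ell_0\big).$$
This is positive where $\ell_0=0$, and hence on all of $\{\psi\ge\delta_0\}$ for large $\lambda$. After a uniformly small change of $\alpha$, we may assume that $\mu=\alpha+\frac12\operatorname{div}V$ is smooth.

For $z=e^{s\varphi}w$, put $P_1z=-Pz+s^2\ell z$ and $P_2z=-2s(Vz+\mu z)$. Then $-e^{s\varphi}Pw=P_1z+P_2z+O(s)z$. With $\xi=\operatorname{grad}z$, direct computation gives
$$\frac{P_1z\,P_2z}{2s}+\operatorname{div}Z=(\operatorname{Hess}\varphi+\alpha g)(\xi,\xi)+s^2\big(\operatorname{Hess}\varphi(V,V)-\alpha\ell\big)z^2+z\,\xi\mu,$$
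where
$$Z=(Vz+\mu z)\xi-\tfrac12\big(g(\xi,\xi)-s^2\ell z^2\big)V .$$
On $\Sigma$,
$$Z\cdot\nu=\tfrac12(pa\nabla\varphi\cdot\nu)(pa\nu\cdot\nu)|\partial_\nu z|^2,$$
which is nonpositive outside $\Gamma\times I$. Integrate over $Q$, use $2P_1z\,P_2z\le(P_1z+P_2z)^2$, and absorb the lower-order terms for large $s$. ∎
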